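\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\A}{{\mathbb A}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cSU}{{\mathcal S\mathcal U}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\rar}{\rightarrow}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\baselineskip=16pt

\title[The uniruling index and $\cSU_C(r,\cO_C)$]{Stable birational invariance of the
uniruling index, and rational curves on the moduli space $\cSU_C(r,\cO_C)$}
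\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The uniruling index of an $n$-dimensional variety $X$ is the greatest common divisor of
the degrees of the dominant maps $Y\times\p^1\dra X$ with $\dim Y=n-1$. We show that
stably birational $n$-folds have the same index, in every characteristic, and that a
retract rational variety has index one. Consequently a single reduced component of a
degeneration can obstruct stable rationality, whatever its singularities and whatever
the other components. We then consider the moduli space $\cSU_C(r,\cO_C)$, where $r$ is
a power of a prime $p$ and $C$ is an arbitrary curve of genus $g\geq 2$. Every uniruling
by curves in the stable locus is shown to have degree divisible by $p$. The
King--Schofield reduction cannot be continued below this space, even stably, and the
space contains no cylinder unless $g=r=2$.
\end{abstract}
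\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $C$ be a smooth connected projective curve of genus $g\geq2$ over $\CC$. Write
$\cSU_C(r,L)$ for the moduli space of semistable bundles of rank $r\geq 2$ and
determinant $L$, and $\cSU_C^s(r,L)$ for its stable locus. These varieties are
unirational, of dimension $(r^2-1)(g-1)$. With $h=\gcd(r,\deg L)$, the basic facts on
their birational geometry are
\begin{eqnarray*}
\cSU_C(2,\cO_C)&\simeq&\p^3,\quad g=2\quad\mbox{\cite{NR1}},\\
\cSU_C(r,L)&\sim_{\rm bir}&\cSU_C(h,\cO_C)\times\p^{(r^2-h^2)(g-1)}
\quad\mbox{\cite{KS}, \cite{Ho}}.
\end{eqnarray*}
In particular the moduli space is rational when $h=1$, and the rationality problem
leads to the spaces $\cSU_C(r,\cO_C)$.

Iyer and Lewis \cite{IL} studied one cycles on these spaces by means of a covering
family of rational curves, the Hecke curves. Their Chow groups have rational
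coefficients. Here we keep track of an integer attached to a covering family, namely
the number of its members through a general point, and we relate it to stable
rationality.

Let $X$ be a variety of dimension $n\geq1$ over an algebraically closed field. A
\textit{uniruling} of $X$ is a dominant rational map $Y\times\p^1\dra X$ with
$\dim Y=n-1$. The \textit{uniruling index} $u(X)$ is the greatest common divisor of the
degrees of all unirulings, and $u(X)=0$ if there are none. This is clearly a birational
invariant. It does not look like a stable one, because $u(X\times\p^1)=1$ for every
$X$. Our first result is that it is one, once the dimension is fixed.

\begin{theorem}\label{main}
Let $X$ be a variety of dimension $n\geq 1$ over an algebraically closed field of any
characteristic.

a) If $X$ is stably birational to an $n$-dimensional variety $X'$, then $u(X)=u(X')$.

b) If $X$ is retract rational, or stably birational to a variety of dimension less than
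$n$, then $u(X)=1$.

c) Suppose $X$ is as in b) and is the geometric generic fibre of a flat scheme of finite
type over a discrete valuation ring with algebraically closed residue field. Then every
component $Z$ of multiplicity one of the special fibre has $u(Z)=1$. In particular $Z$
is separably uniruled.
\end{theorem}

Part c) is a stable version of Matsusaka's theorem on the specialisation of ruledness.
Koll\'ar \cite{Ko1}, \cite[V.5]{Ko2} used that theorem, and the specialisation of
degrees of unirulings, to prove that many Fano hypersurfaces are not ruled. To obtain
stable irrationality from the same degenerations, Totaro \cite{To} used the
decomposition of the diagonal, following Voisin \cite{Vo} and
Colliot-Th\'el\`ene--Pirutka \cite{CTP}. That method, like its refinement by Schreieder
\cite{Sch}, requires some control over the singularities of the special fibre. The
method of Nicaise--Shinder \cite{NS} requires residue characteristic zero and involves
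all the strata. Theorem \ref{main} c) involves only the function field of one component.

For $M=\cSU_C(r,\cO_C)$ we therefore ask which degrees of unirulings occur. Let
$\beta\in\Br(\CC(M))$ be the class of the projectivised Poincar\'e bundle, restricted to
a point of $C$. The following holds for every curve, with no genericity assumption.

\begin{theorem}\label{moduli}
Suppose $g\geq2$ and $r=p^m$, with $p$ prime and $m\geq 1$. Put $M=\cSU_C(r,\cO_C)$.

a) Let $Y\times\p^1\dra M$ be a uniruling such that the pullback of $\beta$ comes from
$\Br(\CC(Y))$. Then its degree is divisible by $p$. This applies whenever at most one
point of the general fibre $\p^1$ is mapped outside the stable locus.

b) Suppose $M\times\p^a$ is birational to $Y\times\p^b$, in such a way that $\beta$
comes from $\Br(\CC(Y))$. Then $\dim Y\geq\dim M$.

c) If $(g,r)\neq(2,2)$, then $M$ contains no cylinder, that is, no non-empty open subset
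isomorphic to a product $Y\times\A^1$.
\end{theorem}

The birational maps of King and Schofield are compatible with the Brauer classes. Part
b) says that no construction with this property can lower the dimension of
$\cSU_C(p^m,\cO_C)$. Part c) extends to all simple, simply connected structure groups
outside type $A$, see Proposition \ref{groups}.

Both theorems come from a congruence between the degrees of two rational maps which are
joined by a line of rational maps. For Theorem \ref{main}, the difference of the degrees
is a sum of contributions of exceptional divisors, and these are ruled, as in
Abhyankar's lemma. Congruences for degrees of self-maps of Koll\'ar's hypersurfaces were
obtained by Chen and Stapleton \cite{CS}, using differential forms. For Theorem
\ref{moduli} we pass to bundles framed at a point, and localise at the trivial bundle
for the action of a finite Heisenberg group. The fixed loci next to this point are
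abelian varieties, so they contain no rational curves. The use of abelian subgroups with
finite centraliser, and the lifting of their fixed points, are due to
Reichstein--Youssin and Koll\'ar--Szab\'o \cite{RY}.

We do not decide here whether $\cSU_C(2,\cO_C)$ is stably rational for $g\geq3$. The
Hecke curves give a uniruling of degree two (Proposition \ref{Hecke}). By the two
theorems, stable rationality would force a uniruling of odd degree, and its curves would
have to meet the singular locus at least twice. Our arguments do not exclude such
unirulings.

\section{Stable birational invariance of the uniruling index}\label{index}

In this section $k$ is an algebraically closed field and varieties are integral. All the
statements are birational, so we take $X$ projective. Put $K=k(X)$ and $n=\dim X$.
Congruence modulo $0$ means equality.

Call an extension of $k$ \textit{ruled} if it has the form $F(t)$, with $k\subset F$ and
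$t$ transcendental over $F$. Then $u(X)$ is the greatest common divisor of the degrees
of the finite ruled extensions of $K$. We write $\kappa_w$ for the residue field of a
valuation $w$, and recall the ruled residue theorem.

\begin{theorem}\label{Ohm}
Let $w$ be a valuation on $F(t)$ and $v$ its restriction to $F$. If $\kappa_w$ is not
algebraic over $\kappa_v$, then $\kappa_w=\kappa'(s)$, with $\kappa'$ algebraic over
$\kappa_v$ and $s$ transcendental over $\kappa'$.
\end{theorem}
\begin{proof}
See \cite{Oh}.
\end{proof}

A point $P\in X(K)$ is the same as a rational map $X\dra X$. Let $\deg P$ be its degree,
with $\deg P=0$ if the map is not dominant.

\begin{lemma}\label{degree}
For every $k$-morphism $H:\p^1_K\rar X$ we have
$$
\deg H(0)\equiv\deg H(\infty)\pmod{u(X)}.
$$
\end{lemma}
\begin{proof}
If $H$ is not dominant, both degrees are zero. Otherwise $H$ embeds $k(X)$ as a subfield
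$K_1\subset K(t)$, and $K(t)$ is a function field in one variable over $K_1$. A
principal divisor has degree zero, so
\begin{equation}\label{sum}
\sum_w w(t)\,[\kappa_w:K_1]=0,
\end{equation}
where $w$ runs over the normalised discrete valuations of $K(t)$ which are trivial on
$K_1$. We examine the terms with $w(t)\neq0$.

Suppose $w$ is trivial on $K$. Then $w$ is the order of vanishing at $t=0$ or at
$t=\infty$. The order at $t=0$ is trivial on $K_1$ exactly when the point $t=0$ is
mapped to the generic point of $X$, and then $[\kappa_w:K_1]=\deg H(0)$. Otherwise it
does not occur in \eqref{sum}, and $\deg H(0)=0$. The same holds at $t=\infty$. Hence
these terms contribute $\deg H(0)-\deg H(\infty)$ in all cases.

Suppose the restriction $v$ of $w$ to $K$ is not trivial. It is trivial on $k$, so
$\kappa_v$ has transcendence degree at most $n-1$ over $k$. On the other hand $\kappa_w$
is finite over $K_1$ and has transcendence degree $n$. By Theorem \ref{Ohm}, $\kappa_w$
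is a finite ruled extension of $K_1\simeq k(X)$. Thus $u(X)$ divides $[\kappa_w:K_1]$,
and the lemma follows from \eqref{sum}.
\end{proof}

We say that $X$ is a \textit{rational retract} of a variety $W$ if there are a dense open
subset $\Omega\subset W$, a morphism $\rho:\Omega\rar X$ and a rational map
$i:X\dra\Omega$ with $\rho\circ i={\rm id}$. Retract rationality is the case $W=\A^b$.

\begin{proposition}\label{retract}
Suppose $X$ is a rational retract of $X'\times\A^b$, with $\dim X'\leq n$. If
$u(X)\neq1$, then $\dim X'=n$ and $u(X)$ divides $u(X')$.
\end{proposition}
\begin{proof}
The map $i$ is a point $(y,a)\in\Omega(K)$, with $y\in X'(K)$ and $a\in K^b$. The fibre
of $\Omega$ over $y$ is a non-empty open subset of $\A^b_K$. Since $k$ is infinite, it
contains a point $a'\in k^b$. Put $Q=\rho(y,a')\in X(K)$. The formula
$$
t\longmapsto\rho\Big(y,\frac{a+ta'}{1+t}\Big)
$$
gives a rational map which is defined at $0$ and $\infty$, and it extends to a morphism
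$H:\p^1_K\rar X$. Here $H(0)$ is the identity of $X$ and $H(\infty)=Q$. By Lemma
\ref{degree},
\begin{equation}\label{one}
\deg Q\equiv1\pmod{u(X)}.
\end{equation}
As $u(X)\neq1$, the map $Q$ is dominant. It is the composite of $y:X\dra X'$ and
$\sigma=\rho(\,\cdot\,,a'):X'\dra X$. Hence $\dim X'=n$, both maps are dominant, and
$\deg Q=\deg y\cdot\deg\sigma$.

Composing the unirulings of $X'$ with $\sigma$, we see that $u(X)$ divides
$u(X')\deg\sigma$. It therefore divides $u(X')\deg Q$, and by \eqref{one} it divides
$u(X')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} a) and b)]
Suppose $X\times\A^a$ and $X'\times\A^b$ have isomorphic dense open subsets. A general
slice $X\times\{c\}$ and the projection to $X$ exhibit $X$ as a rational retract of
$X'\times\A^b$. If $\dim X'=n$, Proposition \ref{retract} shows that $u(X)$ divides
$u(X')$, the case $u(X)=1$ being trivial. By symmetry we obtain a). If $\dim X'<n$, the
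proposition gives $u(X)=1$. For a retract rational $X$, apply it with $X'$ a point.
\end{proof}

\section{Degenerations of retract rational varieties}\label{special}

The next statement is essentially due to Matsusaka and Koll\'ar, compare
\cite[IV.1]{Ko2}. We include a proof in the form that we need.

\begin{proposition}\label{specialise}
Let $\cO$ be a discrete valuation ring with algebraically closed residue field $k$. Let
$\cX$ be a flat $\cO$-scheme of finite type whose geometric generic fibre $X$ is a
variety of dimension $n\geq1$. If $Z$ is a component of multiplicity one of the special
fibre, then $u(Z)$ divides $u(X)$.
\end{proposition}
\begin{proof}
Let $\Lambda$ be the algebraic closure of the fraction field of $\cO$. Extend the
valuation to $\Lambda$, with valuation ring $\ov{\cO}$. Its residue field is $k$ and its
value group is divisible.

The scheme $\cX$ is smooth over $\cO$ at the generic point of $Z$, so near this point it
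is \'etale over $\A^n_\cO$. The local ring of $\cX\otimes\ov{\cO}$ at the generic point
of $Z$ is thus a local \'etale extension of the Gauss valuation ring of
$\Lambda(x_1,\dots,x_n)$. It is therefore a valuation ring of $K=\Lambda(X)$, with
residue field $k(Z)$ and with the value group of $\Lambda$.

Let $E=F(t)$ be a finite ruled extension of $K$. We use the stability theorem \cite{Ku}:
a valued function field over an algebraically closed field has no defect if its residue
extension has the same transcendence degree. Since the value group is divisible, this
gives
$$
[E:K]=\sum_w\,[\kappa_w:k(Z)],
$$
the sum being over the extensions $w$ of the valuation to $E$. Each $\kappa_w$ has
transcendence degree $n$ over $k$. The field $F$ has transcendence degree $n-1$ over
$\Lambda$, so its residue field has transcendence degree at most $n-1$ over $k$. By
Theorem \ref{Ohm} each $\kappa_w$ is ruled. Hence $u(Z)$ divides every term of the sum.
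\end{proof}

\begin{proof}[Proof of Theorem \ref{main} c)]
Part b) and Proposition \ref{specialise} give $u(Z)=1$. If the residue characteristic is
$p>0$, some uniruling of $Z$ has degree prime to $p$, and it is then separable.
\end{proof}

\begin{corollary}\label{criterion}
In the situation of Proposition \ref{specialise}, assume one of the following.

a) The field $k$ has characteristic $p$ and $Z$ is not separably uniruled.

b) We have $p=2$, and $k(Z)$ is the function field of a smooth conic without rational
points over $k(B)$, where $B$ is a non-uniruled variety. Here $k$ may have any
characteristic.

Then $p$ divides $u(X)$. In particular $X$ is not retract rational, and it is not stably
birational to any variety of smaller dimension.
\end{corollary}
\begin{proof}
It suffices to show that $p$ divides $u(Z)$. In case a) every uniruling of $Z$ is
inseparable. In case b), let $k(Z)\subset F(t)$ be a finite ruled extension. Since $B$
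is not uniruled, the rulings are contracted in $B$, so $k(B)\subset F$. This extension
is finite. The conic has a point over $F(t)$, hence over $F$, so $[F:k(B)]$ is even. This
degree equals $[F\cdot k(Z):k(Z)]$, which divides $[F(t):k(Z)]$.
\end{proof}

For example, let $X\subset\p^{n+1}_\CC$ be a very general hypersurface of degree
$d\geq p\lceil(n+3)/(p+1)\rceil$, where $p$ is prime and $n\geq3$. Koll\'ar proved that
$p$ divides the degree of every uniruling of $X$, see \cite{Ko1}, \cite[V.5]{Ko2}. By
Theorem \ref{main}, this already implies that $X$ is not stably rational. That
conclusion is known by other methods, and in a much larger range \cite{To}, \cite{Sch},
\cite{Hot}. But we also learn that $p$ divides $u(X')$ for every $n$-fold $X'$ stably
birational to $X$. The index of a conic bundle divides $2$. So for odd $p$, the
hypersurface is not stably birational to any $n$-dimensional conic bundle.

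\section{A degree congruence at an isolated fixed point}\label{fixed}

From now on the ground field is $\CC$. Let $V$ be an elementary abelian $p$-group acting
on a smooth projective variety $X$. Call $o\in X^V$ a \textit{rigid fixed point} if it is
isolated in $X^V$ and if, for every subgroup $H\subset V$ of index $p$, the connected
component of $X^H$ through $o$ contains no rational curve.

Let $W$ be a quasi-projective $V$-variety. Two equivariant rational maps
$f_0,f_1:W\dra X$ are \textit{linked} if there is an equivariant rational map
$f:W\times\A^1\dra X$ which is defined at the generic points of $W\times\{0\}$ and
$W\times\{1\}$ and restricts there to $f_0$ and $f_1$. The action on $\A^1$ is trivial.

\begin{lemma}\label{chain}
Suppose $o$ is a rigid fixed point, $W$ is smooth and projective, and $f_0,f_1$ are
linked morphisms. For $w\in W^V$ we have $f_0(w)=o$ if and only if $f_1(w)=o$.
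\end{lemma}
\begin{proof}
We may assume that $f$ is not constant on the general line $\{w\}\times\A^1$, as
otherwise $f_0=f_1$. These lines, completed and marked at $0$ and $1$, define an
equivariant rational map from $W$ to a moduli space $\ov{M}$ of two-pointed stable maps
of genus zero to $X$. The space $\ov M$ is projective \cite{FP}. Let
$W'\subset W\times\ov{M}$ be the closure of the graph. On $W'$ the two evaluation maps
agree with $f_0$ and $f_1$.

The point $w$ lifts to a fixed point of $W'$, as in \cite[Appendix]{RY}. Indeed, choose
local coordinates at $w$ which are eigenvectors for $V$. The lexicographic monomial
valuation in these coordinates is $V$-invariant and has residue field $\CC$. Its centre
on $W'$ is a fixed point over $w$.

We obtain a stable map $\mu:(\Gamma,a_0,a_1)\rar X$ with $\mu(a_i)=f_i(w)$, whose
isomorphism class is fixed by $V$. So the finite group
$$
\widetilde V=\{(v,\gamma)\in V\times{\rm Aut}(\Gamma,a_0,a_1)\ |\
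\mu\circ\gamma=v\circ\mu\}
$$
surjects onto $V$. The curve $\Gamma$ is a tree. Let $\Gamma_1,\dots,\Gamma_s$ be the
chain of components joining $a_0$ to $a_1$. Each $\Gamma_j$ has two distinct ends, which
are marked points or nodes of the chain. The group $\widetilde V$ preserves $\Gamma_j$
and fixes both ends, so it acts on $\Gamma_j\simeq\p^1$ through a cyclic group. The
kernel of this action maps onto a subgroup $H_j\subset V$ with cyclic quotient, hence of
index $1$ or $p$, and $\mu(\Gamma_j)\subset X^{H_j}$.

Since $o$ is rigid, if one end of $\Gamma_j$ is mapped to $o$ then so is all of
$\Gamma_j$. The lemma follows by moving along the chain from either side.
\end{proof}

\begin{proposition}\label{congruence}
Suppose $X$ has a rigid fixed point and $\dim W=\dim X$. If $f_0,f_1:W\dra X$ are
linked, then $\deg f_0\equiv\deg f_1\pmod p$.
\end{proposition}
\begin{proof}
By equivariant compactification and resolution, we may assume that $W$ is smooth and
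projective and that $f_0,f_1$ are morphisms. We use equivariant singular cohomology with
coefficients in $\FF_p$. Let $o$ be the rigid fixed point, put $d=\dim X$, and let
$\xi\in H^{2d}_V(X)$ be the class of $o$. It restricts to zero on $X-\{o\}$. Put
$$
\theta=f_0^*\xi-f_1^*\xi\in H^{2d}_V(W).
$$

Let $\Phi$ be a connected component of $W^V$. Since $o$ is isolated in $X^V$, the set
$f_i(\Phi)$ either equals $\{o\}$ or misses $o$. By Lemma \ref{chain}, the same
alternative holds for $i=0$ and $i=1$. In the first case $f_0$ and $f_1$ agree on
$\Phi$, and in the second both pullbacks vanish on $\Phi$. Thus $\theta$ restricts to
zero on $W^V$.

By the localisation theorem \cite[Theorem 4.2]{Qu}, we have $e\cdot\theta=0$, where
$e\in H^*(BV)$ is a product of first Chern classes of non-trivial characters of $V$.
Such a product is non-zero. Integration over $W$ is $H^*(BV)$-linear, and
$$
\int_W\theta=\deg f_0-\deg f_1\in H^0(BV)=\FF_p .
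$$
Hence $(\deg f_0-\deg f_1)\,e=0$, which proves the congruence.
\end{proof}

\begin{corollary}\label{equivariant}
Suppose $X$ has a rigid fixed point. Let $T$ be a quasi-projective $V$-variety, and let
$V$ act trivially on affine spaces.

a) If $\dim T=\dim X-1$, every dominant equivariant map $\phi:T\times\A^1\dra X$ has
degree divisible by $p$.

b) If $X\times\A^a$ is equivariantly birational to $T\times\A^b$, then
$\dim T\geq\dim X$.
\end{corollary}
\begin{proof}
a) After a translation, $\phi$ is defined at the generic point of $T\times\{0\}$. The
map $((y,t),s)\mapsto\phi(y,st)$ links $\phi$ to a map which factors through $T$, and
so has degree zero.

b) A general slice and the projection give equivariant maps
$(y,a):X\dra T\times\A^b$ and $\rho:T\times\A^b\dra X$ whose composite is defined and
is the identity. For general $a'\in\CC^b$, the map
$$
(x,s)\longmapsto\rho\big(y(x),(1-s)a(x)+sa'\big)
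$$
links the identity to a map which factors through $T$. By Proposition \ref{congruence}
the latter map is dominant.
\end{proof}

\section{Rational curves on $\cSU_C(r,\cO_C)$, when $r$ is a prime power}\label{bundles}

\subsection{Framed bundles}
Fix a point $x\in C$. Consider pairs $(E,\varphi)$, where $E$ is a semistable bundle of
rank $r$ and degree zero and $\varphi:E_x\simeq\CC^r$. They have a quasi-projective fine
moduli space \cite[I, Theorem 4.10]{Si}. Let $R$ be the fibre over $\cO_C$ of the
determinant map. Deformations on a curve are unobstructed, so $R$ is smooth, with
tangent space $H^1(C,\End_0(E)(-x))$ at $(E,\varphi)$.

The group $\PGL_r$ acts on $R$ by changing the frame, the scalars being absorbed by
automorphisms of $E$. The stable bundles form a dense open subset $R^s$, and
\begin{equation}\label{torsor}
R^s\rar\cSU_C^s(r,\cO_C)
\end{equation}
is a $\PGL_r$-torsor. In particular $R$ is irreducible. The Brauer class of this torsor
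is $\beta$.

The trivial framed bundle is a point $o\in R$ fixed by $\PGL_r$, and
\begin{equation}\label{tangent}
T_oR=H^1(C,\cO_C(-x))\otimes\mathfrak{sl}_r\simeq\mathfrak{sl}_r^{\,\oplus g}
\end{equation}
with the adjoint action.

\subsection{Fixed loci of the Heisenberg group}
Now let $r=p^m$ and write $\CC^r=(\CC^p)^{\otimes m}$. In each factor take the cyclic
permutation of the basis and the matrix ${\rm diag}(1,\zeta,\dots,\zeta^{p-1})$, where
$\zeta$ is a primitive $p$-th root of unity. These generate a subgroup
$V\simeq(\Z/p)^{2m}$ of $\PGL_r$. Lifts of the elements of $V$ form a basis of
$\End(\CC^r)$. They are eigenvectors for conjugation by $V$, and every character of $V$
occurs exactly once.

Choose a smooth projective $V$-variety $\ov R$ containing $R$ as an invariant open
subset.

\begin{proposition}\label{rigid}
The point $o$ is a rigid fixed point of $\ov R$. More precisely, if $H\subset V$ has
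index $p$, the component of $\ov R^H$ through $o$ is isomorphic to $Jac(C)^{p-1}$.
\end{proposition}
\begin{proof}
We have $\mathfrak{sl}_r^V=0$, so $o$ is isolated by \eqref{tangent}. Exactly $p$
characters of $V$ are trivial on $H$. So the component $\Phi$ of $\ov R^H$ through $o$
is smooth of dimension $g(p-1)$.

Let $A$ be a basis element of $\End(\CC^r)$ whose character has kernel $H$. Then $A$
commutes with the lifts of the elements of $H$. Moreover $A^p$ is a non-zero scalar and
${\rm tr}\,A^j=0$ for $0<j<p$. Hence $A$ has $p$ eigenspaces $W_1,\dots,W_p$, each of
dimension $r/p$ and each preserved by the lifts of $H$. Put
$$
B=\{(L_1,\dots,L_p)\in Jac(C)^p\ |\ L_1\otimes\cdots\otimes L_p\simeq\cO_C\}
\simeq Jac(C)^{p-1}.
$$
Using the Poincar\'e bundle of $Jac(C)$, trivialised along $x$, we get a morphism
$$
\iota:B\rar R,\qquad (L_1,\dots,L_p)\longmapsto\bigoplus_iL_i\otimes W_i .
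$$
The lifts of $H$ act on this bundle by automorphisms which induce the given action on
the frame. Thus $\iota(B)\subset\Phi$.

An isomorphism of framed bundles
$\bigoplus L_i\otimes W_i\simeq\bigoplus L_i'\otimes W_i$ is the identity at $x$. It
therefore gives non-zero maps $L_i\rar L_i'$, and these are isomorphisms since the
degrees are zero. So $\iota$ is injective. As $B$ is projective of dimension $g(p-1)$,
the morphism $\iota:B\rar\Phi$ is bijective. Since $\Phi$ is smooth, it is an
isomorphism. Finally, an abelian variety contains no rational curve.
\end{proof}

\subsection{Proof of Theorem \ref{moduli}}

\begin{lemma}\label{descent}
Let $F$ be an extension of $\CC$. A $\PGL_r$-torsor over $F(t_1,\dots,t_b)$ whose Brauer
class comes from $\Br(F)$ is the pullback of a $\PGL_r$-torsor over $F$.
\end{lemma}
\begin{proof}
Spread the corresponding algebra out to an Azumaya algebra over an open subset of
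$\A^b_F$. The Brauer group of this subset injects into that of its function field.
Hence the fibre at an $F$-point is an algebra of degree $r$ in the given class of
$\Br(F)$. Central simple algebras with the same degree and class are isomorphic.
\end{proof}

a) By Lemma \ref{descent}, after shrinking $Y$ to an affine open subset there is a
$\PGL_r$-torsor $T\rar Y$ whose pullback to $Y\times\p^1$ is generically isomorphic to
the pullback of \eqref{torsor}. This gives a dominant equivariant map
$T\times\A^1\dra\ov R$. It is generically a base change of the given uniruling, so it
has the same degree. Proposition \ref{rigid} and Corollary \ref{equivariant} a) show
that $p$ divides this degree.

Suppose at most one point of the general fibre is mapped outside the stable locus. Such
a point is rational over $F=\CC(Y)$ and can be moved to infinity. The pullback of $\beta$
then lies in $\Br(\A^1_F)$, which equals $\Br(F)$ in characteristic zero \cite{AG}.

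b) Lemma \ref{descent} gives in the same way a $\PGL_r$-torsor $T$ over an affine open
subset of $Y$, and an equivariant birational map between $\ov R\times\A^a$ and
$T\times\A^b$. By Corollary \ref{equivariant} b),
$$
\dim Y+r^2-1=\dim T\geq\dim\ov R=\dim M+r^2-1 .
$$

c) Let $Y\times\A^1\subset M$ be a cylinder. We may assume that $Y$ is smooth. When
$(g,r)\neq(2,2)$ the smooth locus of $M$ is the stable locus \cite{NR1}. The cylinder is
then a uniruling of degree one to which a) applies, a contradiction. \hfill$\Box$

\subsection{Hecke curves, when $r=2$}
In rank two the divisibility in Theorem \ref{moduli} a) is optimal.

\begin{proposition}\label{Hecke}
Suppose $g\geq3$. The greatest common divisor of the degrees of the unirulings of
$M=\cSU_C(2,\cO_C)$ by curves in the stable locus is $2$. In particular $u(M)$ is $1$ or
$2$, and in the second case $M$ is not retract rational.
\end{proposition}
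\begin{proof}
Put $N=\cSU_C(2,\cO(x))$. Then $\Pic N=\Z\Theta$ and $K_N=-2\Theta$ \cite{Ra}, and
$h^0(\Theta)=2^{g-1}(2^g-1)$ \cite{Be}. Let $\pi:\p\rar N$ be the Zariski locally trivial
$\p^1$-bundle of quotients $E'\rar\CC_x$, with $E'\in N$. Taking kernels gives the Hecke
morphism $f:\p\rar M$. Its general fibre is a $\p^1$ of degree $4$ with respect to
$-\pi^*K_N$ \cite{NR2}. Any $Y\in|\Theta|$ is integral, and $\pi^{-1}(Y)\rar M$ is
therefore a uniruling of degree $2$.

If a kernel is not stable, then $E'$ has a line subbundle $L$ of degree zero. Since
$h^1(L^2(-x))=g$, such bundles $E'$ form a family of dimension at most
$2g-1<\dim N$. Choose $Y$ not contained in the closure of this family. The general curve
of the uniruling then lies in the stable locus. Now apply Theorem \ref{moduli} a) and
Theorem \ref{main} b).
\end{proof}

\section{Cylinders in moduli spaces of principal bundles}

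\begin{proposition}\label{groups}
Suppose $g\geq3$, and let $G$ be a simple, simply connected complex group which is not
of type $A$. Then the moduli space $M_G$ of semistable $G$-bundles on $C$ contains no
cylinder.
\end{proposition}
\begin{proof}
We first find an elementary abelian $p$-subgroup $V$ of the adjoint group $G_{ad}$ with
$\fg^V=0$. If $-1$ lies in the Weyl group, take the group generated by the $2$-torsion
of a maximal torus of $G_{ad}$ and a Chevalley involution. No root is divisible by $2$
in the root lattice, so the $2$-torsion fixes only the Cartan subalgebra, on which the
involution acts by $-1$. In type $D_l$, take the image of the diagonal matrices in
$SO_{2l}$. In the remaining type $E_6$, take the subgroup $(\Z/3)^3\subset F_4$ which
grades the Albert algebra with one-dimensional components. It has no invariants in
$\mathfrak f_4$ or in the $26$-dimensional representation \cite[Chapter 5]{EK}, and
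$\mathfrak e_6$ is the sum of these two.

Let $R$ be the quasi-projective fine moduli space of semistable $G$-bundles framed at
$x$. It is the locus of zero Higgs field in Simpson's representation space
\cite[II, \S9]{Si}, where it is also shown that a closed reductive subgroup induces a
closed embedding of framed moduli spaces. As before $R$ is smooth and irreducible,
$G_{ad}$ acts on it, and the trivial bundle $o$ is a fixed point with
$T_oR\simeq\fg^{\oplus g}$. Thus $o$ is isolated in $R^V$.

Let $H\subset V$ have index $p$. The reductive Lie algebra $\fg^H$ has an automorphism,
given by a generator of $V/H$, without non-zero fixed vectors. A non-zero semisimple Lie
algebra has no such automorphism. So $\fg^H$ is the Lie algebra of a torus $S\subset G$,
which is centralised by the lifts of $H$. The framed $S$-bundles of degree zero form an
abelian variety of dimension $g\dim S=\dim(T_oR)^H$, embedded in $R^H$. This is the
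component through $o$. Hence $o$ is a rigid fixed point of any smooth equivariant
compactification of $R$.

For $g\geq 3$, the smooth locus of $M_G$ consists of the stable bundles whose
automorphism group is the centre of $G$ \cite{BH}. Over it, $R$ is a $G_{ad}$-torsor.
Suppose $Y\times\A^1\subset M_G$ is a cylinder, with $Y$ smooth, and put $F=\CC(Y)$. In
characteristic zero, a torsor over $\A^1_F$ under a connected reductive group comes from
$F$ \cite{RR}. So $R$ is equivariantly birational to $T\times\A^1$, where $T$ is a
$G_{ad}$-torsor over an affine open subset of $Y$. This contradicts Corollary
\ref{equivariant} a).
\end{proof}

\end{document}
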